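\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the measures that admit Chebyshev quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compactly supported probability measure $\mu$ on the real line, we
study Chebyshev's equal-weight quadrature rule with $n$ nodes and degree
$n$. Let $\phi(z)=\exp\int\log(z-t)\,d\mu(t)$, let $\psi$ be the inverse of
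$\phi$ at $\infty$, and let $\rho=\inf|\phi|$. With no regularity assumption
on $\mu$, we prove that the nodes are asymptotically real if and only if
$\psi$ continues analytically to $\rho<|w|<\infty$ and satisfies
$|\phi(\psi(w))|\geq|w|$ there. A strict form of this condition makes all
nodes real for large $n$. We deduce that a measure whose nodes are real for
a set of $n$ of density one is either a point mass or absolutely continuous
on a single interval. Off the set where $|\phi|$ is minimal, its density is
analytic apart from isolated algebraic singularities. For every rational
modification of the Chebyshev weight, we give an explicit necessary and
sufficient condition for the nodes to be real for all large $n$. Rules of
degree $n-o(n)$ are treated as well.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R$ with finite moments of all
orders. We exclude the trivial case of a point mass. By a \emph{rule with
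$n$ nodes and degree $d$} we mean $n$ complex numbers $z_1,\ldots,z_n$, not
necessarily distinct, such that
\[
\int q\,d\mu=\frac1n\sum_{j=1}^n q(z_j)
\]
for all polynomials $q$ of degree at most $d$. By Newton's identities there
is exactly one rule with $n$ nodes and degree $n$, the \emph{$n$th Chebyshev
rule} \cite{Cheb}. We write $\TT(\mu)$ for the set of those $n$ for which
its nodes are all real. If $\TT(\mu)$ contains every $n\geq1$, then $\mu$ is
said to have \emph{property T}.

The Chebyshev weight $\pi^{-1}(1-x^2)^{-1/2}$ has property T, whereas for
the constant weight Bernstein \cite{Bern} proved that no $n\geq10$ belongs
to $\TT(\mu)$. Deciding which measures admit real Chebyshev rules is a
classical problem; see Gautschi's survey \cite{Gau}.

Wilf \cite{Wilf} showed that $\TT(\mu)$ has very large gaps when the support
of $\mu$ is unbounded. Except in Theorem \ref{thm:structure}, we therefore
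take the support to be compact, and we normalize its convex hull to be
$[-1,1]$. We use the notation
\[
\T_r:=\{w:|w|=r\},\qquad \Delta_r:=\{w\in\C:|w|>r\},\qquad
J(\zeta):=\tfrac12(\zeta+\zeta^{-1}),
\]
and denote the open unit disk by $\D$ and the upper half-plane by $\HH$. Put
\[
u(z):=\int\log|z-t|\,d\mu(t),\qquad \phi(z):=\exp\int\log(z-t)\,d\mu(t).
\]
The function $\phi$ is analytic and zero-free in $\C\setminus[-1,1]$, where
$|\phi|=e^u$, and $\phi(z)=z+O(1)$ at $\infty$. Let $\psi$ be its inverse in
a neighborhood of $\infty$, and let
\[
\rho:=\inf_{z\in\C}e^{u(z)}\geq0,\qquad Z:=\{x\in\R:e^{u(x)}=\rho\}.
\]

The polynomial part $F_n$ of $\phi^n$ is the $n$th Faber polynomial of
$\phi$. For fixed $z$ and large $|w|$ one has the classical expansions (see
\cite{Ull1})
\begin{equation}\label{eq:gen}
\frac{\psi'(w)}{\psi(w)-z}=\sum_{n=0}^\infty\frac{F_n(z)}{w^{n+1}},\qquad
\log\frac{\psi(w)-z}{w}=-\sum_{n=1}^\infty\frac{F_n(z)}{n\,w^n}.
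\end{equation}
The zeros of a monic polynomial $P$ of degree $n$ form a rule of degree
$d\leq n$ exactly when $\log(P/\phi^n)=O(z^{-d-1})$, that is, when
\begin{equation}\label{eq:degree}
\deg(P-F_n)<n-d .
\end{equation}
In particular, the nodes of the $n$th Chebyshev rule are the zeros of $F_n$.

Our results are expressed through two conditions, both invariant under
increasing affine changes of variable.
\begin{enumerate}
\item[\textbf{A.1:}] The function $\psi$ has a meromorphic continuation to
$\Delta_\rho$, and $e^{u(\psi(w))}\geq|w|$ at every $w\in\Delta_\rho$ that
is not a pole.
\item[\textbf{A.2:}] This continuation has no poles in $\Delta_\rho$.
\end{enumerate}
The inequality in A.1 says that no root of the equation $\psi(w)=z$ has
larger modulus than the obvious root $\phi(z)$.

Much of the earlier work concerns particular families of weights. Ullman
\cite{Ull2} found a one-parameter family with property T. Further examples
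and existence or nonexistence results are due, among others, to Geronimus
\cite{Ger}, Byrd and Stalla \cite{BS}, F\"orster \cite{For}, Peherstorfer
\cite{Peh1,Peh2}, Xu \cite{Xu} and Kuijlaars \cite{Kui1,Kui2}. For Ullman's
family, Levenberg and Wielonsky \cite{LW} found the limiting distribution of
the zeros of $F_n$ on both sides of the critical parameter. Peled
\cite{Pel} discusses the obstruction caused by a gap in the support. For
doubling weights, the least number of real nodes needed for a given degree
is known up to constant factors \cite{GP}, which does not decide whether $n$
nodes suffice for degree $n$. To our knowledge, no criterion for general
measures of the kind given below was available.

The use of Faber polynomials in this problem goes back to Ullman and was
developed by Kuijlaars \cite{Kui1}. That the zeros of $F_n$ are governed by
the singularities of $\psi$ and the largest roots of $\psi(w)=z$ is the basis
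of the work of Ullman \cite{Ull1} and of Kuijlaars and Saff \cite{KS}. A
related reality problem for Toeplitz matrices is studied in \cite{SS}.

Here we prove that A.1 and A.2 characterize the measures whose Chebyshev
nodes are asymptotically real (Theorem \ref{thm:main}), and that A.1 alone
plays the same role for rules of degree $n-o(n)$ (Theorem \ref{thm:near}).
Thus A.1 and A.2 are necessary for property T. We show that they force
absolute continuity and, off $Z$, analyticity of the density apart from
isolated points (Theorem \ref{thm:structure}). In strict form they are
sufficient for $\TT(\mu)$ to contain all large $n$ (Theorem
\ref{thm:strict}). For rational modifications of the Chebyshev weight, a
class containing the families of Ullman, Byrd--Stalla and Xu, strictness is
not needed and the criterion becomes a single inequality (Theorem
\ref{thm:rational}).

Two things are not decided by these results. They do not tell which small
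$n$ belong to $\TT(\mu)$. And outside the rational class, a measure that
satisfies A.1 and A.2, but not their strict form, may or may not have exactly
real nodes; Theorem \ref{thm:examples} shows that both cases occur.

Section \ref{sec:asym} states the results on asymptotically real nodes, and
Section \ref{sec:real} those on real nodes, together with examples. Section
\ref{sec:cont} derives the regularity of $\mu$ from the continuation of
$\psi$. The theorems are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}.

\section{Asymptotic behavior of the nodes}\label{sec:asym}

Suppose that a rule with $n$ nodes is given for each $n$ in an infinite set
$\mathcal N$. We call the nodes \emph{asymptotically real} along
$\mathcal N$ if, for every $\epsilon>0$, only $o(n)$ of them satisfy
$|\im z|>\epsilon$ as $n\to\infty$ in $\mathcal N$. By the density of a set
of integers we mean its natural density.

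\begin{thm}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Conditions A.1 and A.2 hold.
\item[(b)] $F_n/\phi^n\to1$ uniformly on closed subsets of
$\overline\C\setminus[-1,1]$.
\item[(c)] Every neighborhood of $[-1,1]$ contains all nodes of the $n$th
Chebyshev rule when $n$ is large.
\item[(d)] The nodes of the Chebyshev rules are asymptotically real along a
set of density one.
\end{enumerate}
When they hold, the normalized counting measures of the nodes converge
weak* to $\mu$.
\end{thm}

\begin{rem}
Positive density would not suffice in (d). For the equilibrium measure of
$\{x:\alpha\leq|x|\leq1\}$, $0<\alpha<1$, the set $\TT(\mu)$ contains all
even $n$: take both square roots of the Gauss--Chebyshev nodes of
$[\alpha^2,1]$ (see \cite{Peh2} for such constructions). Yet A.1 fails, by
Lemma \ref{lem:cont}(c).
\end{rem}

Giving up one degree of exactness permits $\psi$ to have poles. Giving up
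$o(n)$ degrees permits nothing more.

\begin{thm}\label{thm:near}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Condition A.1 holds.
\item[(b)] There are rules with $n$ nodes and degree $n-1$, $n\geq1$, such
that every neighborhood of $[-1,1]$ contains all nodes when $n$ is large.
\item[(c)] For all large $n$ there are rules with $n$ nodes and degree
$n-o(n)$, whose nodes are uniformly bounded and asymptotically real.
\end{enumerate}
\end{thm}

\section{Rules with real nodes}\label{sec:real}

We begin with the structure of the measures that admit real rules.

\begin{thm}\label{thm:structure}
Let $\mu$ be a probability measure on $\R$ with finite moments, other than a
point mass, and suppose that $\TT(\mu)$ has density one. Then the support of
$\mu$ is a compact interval, A.1 and A.2 hold, and $\mu$ is absolutely
continuous. The set $Z$ is compact, and the density of $\mu$ is
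real-analytic in $\R\setminus Z$ apart from isolated points. On either side
of such a point $x_0$, the distribution function of $\mu$ is a convergent
power series in $|x-x_0|^{1/k}$ for some integer $k\geq2$.
\end{thm}

Conditions A.1 and A.2 require $\psi$ to be analytic for $|w|>\rho$, and
$\psi(w)-x$ to have no zeros for $|w|>e^{u(x)}$. For $x\in[-1,1]$, the
boundary values of $\phi$ at $x$ supply two zeros of modulus $e^{u(x)}$
whenever $\psi$ is analytic there. The strict form of the two conditions is
therefore the hypothesis of the next theorem.

\begin{thm}\label{thm:strict}
Suppose that $\psi$ continues analytically to $\Delta_r$ for some
$0<r<\rho$, and that for each $x\in[-1,1]$ the function $\psi(w)-x$ has at
most two zeros, counting multiplicities, in $|w|\geq e^{u(x)}$. Then for all
large $n$ the $n$th Chebyshev rule has $n$ distinct nodes in $(-1,1)$.
\end{thm}

Consider now measures of the form
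\begin{equation}\label{eq:h}
d\mu(x)=\frac{h(x)\,dx}{\pi\sqrt{1-x^2}},\qquad
h(\cos t)=1+\sum_{k=1}^\infty h_k\cos kt\geq0,
\end{equation}
and put $U(\xi):=\sum_{k\geq1}h_k\xi^k/k$. Let $c_n$ be the coefficient of
$\xi^n$ in the Taylor series of $e^{-nU(\xi)}$.

\begin{thm}\label{thm:rational}
Let $h$ in \eqref{eq:h} be a rational function. The following statements are
equivalent.
\begin{enumerate}
\item[(a)] $\TT(\mu)$ has density one.
\item[(b)] For all large $n$, the $n$th Chebyshev rule has $n$ distinct
nodes in $(-1,1)$.
\item[(c)] $\displaystyle\limsup_{n\to\infty}|c_n|^{1/n}\leq
\min_{|\xi|=1}\bigl|e^{-U(\xi)}\bigr|$.
\end{enumerate}
Moreover, rules with $n$ real nodes and degree $n-o(n)$ exist for all large
$n$ if and only if $\psi$ continues meromorphically to $\Delta_\rho$. In that
case there are, for all large $n$, rules of degree $n-1$ with $n$ distinct
nodes in $(-1,1)$.
\end{thm}

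As an example we take the nonconstant quotients of two polynomials of degree
at most one, the class considered by Xu \cite{Xu}. With the normalization
\eqref{eq:h}, each of them has one of the two forms below.

\begin{cor}\label{cor:xu}
The set $\TT(\mu)$ contains all large $n$
\begin{enumerate}
\item[(a)] for $h(x)=1+bx$, if and only if $|b|e^{1+|b|}\leq1$, that is,
$|b|\leq0.27846\ldots$;
\item[(b)] for $h(x)=1-c+c\,\dfrac{1-ax}{1-2ax+a^2}$, with $0<|a|<1$ and
$c\neq0$, if and only if
\[
|a|\,|c|^c\,|1-c|^{1-c}\leq\min\{(1-a)^c,(1+a)^c\}\qquad(0^0:=1).
\]
\end{enumerate}
\end{cor}

Xu proved property T for $|b|<0.27846\ldots$, so his constant is best
possible. For $c=1$, part (b) gives Ullman's range $|a|\leq1/2$, in
agreement with \cite{LW}. For $c=2$ it gives $|a|\leq3-2\sqrt2$. After an
affine change of variable, this is the range $p\geq1$ in which Byrd and
Stalla \cite{BS} proved property T for the weight
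$(p+x)^{-1}(x(1-x))^{-1/2}$, so that range is best possible too.

Finally, the set $Z$ cannot be removed from Theorem \ref{thm:structure}, and
some strictness is needed in Theorem \ref{thm:strict}.

\begin{thm}\label{thm:examples}
Among the measures \eqref{eq:h} for which $h(\cos t)$ is positive and
$C^\infty$, there is
\begin{enumerate}
\item[(a)] one with property T for which $Z$ is a Cantor set of positive
length and $h$ is analytic at no point of $Z$;
\item[(b)] one that satisfies A.1 and A.2 and for which $\TT(\mu)$ is finite.
\end{enumerate}
\end{thm}

\section{Continuation of $\psi$ and regularity of $\mu$}\label{sec:cont}

For $z\in\HH$ and $x\in\R$ put
\[
L(z):=\int\log(z-t)\,d\mu(t),\qquad \theta(x):=\pi\mu((x,\infty)),\qquad
\phi_\pm(x):=e^{u(x)\pm i\theta(x)},
\]
with the principal logarithm, so that $\phi=e^L$. Since $\im L'<0$, the
derivative $\phi'$ has no zeros in $\HH$. The function $u(x+iy)$ is strictly
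increasing in $|y|$, and it tends to $u(x)$ as $y\to0$ by monotone
convergence. In particular, $\rho=\inf_\HH|\phi|$. By dominated convergence,
$\im L(z)\to\theta(x)$ as $z\to x$ whenever $\mu(\{x\})=0$, and so whenever
$u(x)>-\infty$. Finally, $|\phi|>\rho$ off $[-1,1]$, by the minimum
principle.

\begin{lem}\label{lem:cont}
Suppose that $\psi$ continues meromorphically to $\Delta_\rho$. Then:
\begin{enumerate}
\item[(a)] $\psi(\phi(z))=z$ off $[-1,1]$, and $\psi(\phi_\pm(x))=x$ for
$x\in\R\setminus Z$;
\item[(b)] $e^u$ is continuous in $\C$, and $Z$ is a nonempty compact subset
of $[-1,1]$;
\item[(c)] the support of $\mu$ is $[-1,1]$;
\item[(d)] on $\R\setminus Z$, the measure $\mu$ is absolutely continuous and
has the regularity stated in Theorem \ref{thm:structure}.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity in (a) holds near $\infty$, hence throughout
$\C\setminus[-1,1]$. The second follows by letting $z=x\pm iy\to x$.

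Let $x_0\in\R\setminus Z$, let $w_0=\phi_+(x_0)\in\Delta_\rho$, and let
$k\geq1$ be the order of the zero of $\psi-x_0$ at $w_0$. On a small closed
disk $B$ about $w_0$ we can write $\psi-x_0=\chi^k$ with $\chi$ univalent,
and $|\psi-x_0|\geq\delta>0$ on $\partial B$. The image under $\phi$ of the
half-disk $\{z\in\HH:|z-x_0|<\delta\}$ is connected, meets $B$, and by (a)
avoids $\partial B$. It therefore lies in $B$, and in this half-disk
\begin{equation}\label{eq:puiseux}
\phi(z)=\chi^{-1}\bigl((z-x_0)^{1/k}\bigr)
\end{equation}
for a branch of the root. Since $u$ is symmetric about $\R$ and equals its
vertical limits there, $u$ is continuous at $x_0$. At points of $Z$, the
function $e^u$ is continuous because it is upper semicontinuous and at least
$\rho$. As $u\to\infty$ at $\infty$, (b) follows.

By \eqref{eq:puiseux}, $\theta$ is a convergent power series in
$|x-x_0|^{1/k}$ on either side of $x_0$, and it is analytic at $x_0$ if
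$k=1$. At all other real points near $x_0$ the corresponding order is $1$.
This proves (d).

If the support had a gap, then $\theta$ would equal a constant
$\theta_0\in(0,\pi)$ in the gap, while $u$ would be strictly concave there.
By (a), $\psi(re^{i\theta_0})$ would be real for an interval of values
$r>\rho$, hence for all large $r$. This contradicts $\psi(w)=w+O(1)$ and
proves (c).
\end{proof}

To control $\mu$ on $Z$ itself, we first bound the height of the potential
over each gap of $Z$.

\begin{lem}\label{lem:bump}
There is an absolute constant $C_0$ with the following property. If A.1 and
A.2 hold, $\rho>0$, and $I$ is a bounded component of $\R\setminus Z$, then
\[
\sup_I\,(u-\log\rho)\leq C_0\,\mu(I).
\]
\end{lem}

\begin{proof}
For this proof, change variables affinely so that $I=(0,1)$. Put
$v=u-\log\rho$, $H=\sup_Iv$ and $m=\mu(I)$. Write $v=v_1+v_2$, where
$v_1(x)=\int_I\log|x-t|\,d\mu(t)$. On $I$ we have $v_1\leq0$, so $v_2$ is
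nonnegative and concave, with supremum at least $H$. Hence $v_2\geq H/4$ on
$[1/4,3/4]$. Moreover,
\[
\int_0^1|v_1|\,dx\leq(1+\log2)\,m\leq2m,
\]
so each of the intervals $[1/4,3/8]$ and $[5/8,3/4]$ contains a point where
$v_1\geq-16m$. At these points $v\geq\sigma:=H/4-16m$. If $\sigma\leq0$ we
are done. Otherwise, since $v$ is continuous and vanishes at $0$ and $1$,
there are $x\in(0,3/8]$ and $y\in[5/8,1)$ with $v(x)=v(y)=\sigma$.

By A.2, the function $s\mapsto\psi(\rho e^s)$ is analytic in $\re s>0$. By
A.1 it omits $Z$, and in particular the values $0$ and $1$. It sends
$\sigma+i\theta(x)$ to $x$ and $\sigma+i\theta(y)$ to $y$. The hyperbolic
distance between these two points of the half-plane is at most
$\pi m/\sigma$. In $\C\setminus\{0,1\}$, every path from $x$ to $y$ crosses
the annulus $3/8\leq|z|\leq5/8$, so the hyperbolic distance from $x$ to $y$
is at least an absolute constant $\kappa>0$. The Schwarz--Pick lemma gives
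$\sigma\leq\pi m/\kappa$, that is, $H\leq(64+4\pi/\kappa)m$.
\end{proof}

\begin{lem}\label{lem:ac}
If A.1 and A.2 hold, then $\mu$ is absolutely continuous.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cont}(d), it suffices to consider $\mu$ on $Z$.

\emph{Case 1: $\rho=0$.} The nonconstant entire function $\psi(e^s)$ omits
$Z$, so by Picard's theorem $Z$ is a single point $x_*$. Suppose that
$m=\mu(\{x_*\})>0$. Then $e^{u(z)}\leq3|z-x_*|^m$ for $|z-x_*|\leq1$, and A.1
gives $|\psi(w)-x_*|\geq(|w|/3)^{1/m}$ for $0<|w|\leq1$. The function
$t\,(\psi(1/t)-x_*)$ is entire, zero-free and equal to $1$ at $0$, and its
reciprocal grows at most polynomially. It is therefore constant. Thus
$\phi(z)=z-x_*$ and $\mu$ is a point mass, which we have excluded.

\emph{Case 2: $\rho>0$.} Now $u$ is finite and continuous, and $\mu$ has no
atoms. Hence $\Lambda:=L-\log\rho$ is continuous on $\HH\cup\R$. By Lemma
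\ref{lem:cont}(c), $\theta$ is a homeomorphism of $[-1,1]$ onto $[0,\pi]$. It
carries $\pi\mu$ to Lebesgue measure. Let $x(\tau)$ be its inverse, and put
\[
\beta(\tau):=u(x(\tau))-\log\rho,\qquad
G:=\{\sigma+i\tau:0<\tau<\pi,\ \sigma>\beta(\tau)\}.
\]
Since $\Lambda\to\infty$ at $\infty$, the boundary of the open set
$\Lambda(\HH)$ is contained in $\Lambda(\R)$, which does not meet $G$. The
domain $G$ contains $\Lambda(iy)$ for large $y$, so $G\subset\Lambda(\HH)$.
Consequently $\Xi(s):=\psi(\rho e^s)$ maps $G$ into $\HH$, and
$\Lambda(\Xi(s))=s$ in $G$. If $s\to i\tau$ within $G$, then $\Xi(s)$ stays
bounded and each of its limit points $z$ satisfies $\Lambda(z)=i\tau$. This
means that $z\in Z$ and $\theta(z)=\tau$. Thus
\begin{equation}\label{eq:Xi}
\Xi(s)\to x(\tau)\quad\text{as }s\to i\tau,\ s\in G,\qquad \tau\in\theta(Z).
\end{equation}

Suppose that a compact set $N\subset Z$ has length zero and $\mu(N)>0$. Then
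$E:=\theta(N)$ has positive length. Let $\tau_0$ be a point of density of
$E$. The function $\beta$ vanishes on $\theta(Z)$. If $\tau\notin\theta(Z)$
tends to $\tau_0$, the complementary interval of $\theta(Z)$ containing
$\tau$ has both endpoints in $\theta(Z)$ and length $o(|\tau-\tau_0|)$. Lemma
\ref{lem:bump} therefore gives $\beta(\tau)=o(|\tau-\tau_0|)$. Since $\beta$
is bounded, the compact sets
\[
E_j:=\{\tau_0\in E:\beta(\tau)\leq j|\tau-\tau_0|
\text{ for all }\tau\in[0,\pi]\},\qquad j\geq1,
\]
cover almost all of $E$. Fix $j$ such that $E_j$ has positive length. Then
\[
G':=\{\sigma+i\tau:0<\tau<\pi,\ j\operatorname{dist}(\tau,E_j)<\sigma<4j\}
\]
is a subdomain of $G$ bounded by a rectifiable Jordan curve that contains
$iE_j$. By the theorem of F. and M. Riesz \cite[Ch.~6]{Pom}, harmonic measure
and length have the same null sets on such a curve. So $iE_j$ has positive
harmonic measure in $G'$.

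On the other hand, choose open sets $O_l\supset N$ of length at most
$2^{-l}$, and let $\omega$ be the Poisson integral in $\HH$ of the sum of
their indicator functions. Then $\omega\to+\infty$ at every point of $N$. By
\eqref{eq:Xi}, the positive harmonic function $\omega\circ\Xi$ on $G'$ tends
to $+\infty$ at every point of $iE_j$. Hence $iE_j$ has harmonic measure
zero, a contradiction.
\end{proof}

\section{Proofs of the results on asymptotically real nodes}\label{sec:pf1}

\begin{lem}\label{lem:limit}
Let $P_n$, $n\in\mathcal N$, be monic polynomials of degree $n$ whose zeros
form rules of degree $d_n\to\infty$. Suppose that the zeros are uniformly
bounded and asymptotically real. Then their normalized counting measures
converge weak* to $\mu$, and for every compact $E\subset\C$,
\[
\limsup_{n\in\mathcal N}\ \max_E|P_n|^{1/n}\leq\max_Ee^u .
\]
The zeros of the polynomials $F_n$ are always uniformly bounded.
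\end{lem}

\begin{proof}
Every weak* limit has compact support in $\R$ and the same moments as $\mu$,
so it equals $\mu$. For $\delta>0$ let
$u_\delta(z)=\int\log\max\{|z-t|,\delta\}\,d\mu(t)$. The kernel is
continuous, so $n^{-1}\log|P_n|\leq u_\delta+o(1)$ uniformly on $E$. The
continuous functions $u_\delta$ decrease to $u$ as $\delta\to0$, and hence
$\max_Eu_\delta\to\max_Eu$.

For $|z|\geq5$, Cauchy's formula on $\T_2$, where $|\phi|\leq3$, gives
$|F_n(z)-\phi(z)^n|\leq3^n<4^n\leq|\phi(z)|^n$. So $F_n(z)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). Then $\psi'(w)/(\psi(w)-z)$ is analytic in both variables on the
set $\{z\notin[-1,1],\ |w|>|\phi(z)|\}$. Fix $\sigma>1$. By \eqref{eq:gen}
and Cauchy's estimate on $|w|=\sigma|\phi(z)|$,
\[
|F_n(z)/\phi(z)^n|\leq C_\sigma\,\sigma^n,\qquad z\in J(\T_\sigma).
\]
The function $F_n/\phi^n-1$ is analytic off $[-1,1]$ and vanishes at $\infty$
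to order at least $n$. By Schwarz's lemma,
\begin{equation}\label{eq:schwarz}
\left|\frac{F_n(J(\zeta))}{\phi(J(\zeta))^n}-1\right|
\leq(C_\sigma+1)\left(\frac{\sigma^2}{|\zeta|}\right)^n,\qquad|\zeta|\geq\sigma.
\end{equation}
As $\sigma>1$ is arbitrary, (b) follows. Clearly (b) implies (c), and (c)
implies (d). By Lemma \ref{lem:limit}, (c) also implies the last assertion of
the theorem.

Assume that (d) holds along $\mathcal N$, and fix $z\in\HH$. We claim that
\begin{equation}\label{eq:R}
R:=\limsup_{n\to\infty}|F_n(z)|^{1/n}\leq|\phi(z)|.
\end{equation}
By \eqref{eq:gen}, $R$ is finite. Suppose that $R>|\phi(z)|$, and split the
first series in \eqref{eq:gen} according to whether $n\in\mathcal N$. By
Lemma \ref{lem:limit}, the part with $n\in\mathcal N$ converges for
$|w|>|\phi(z)|$. The other part thus has $\T_R$ as its circle of convergence.
Fabry's gap theorem \cite[Ch.~5]{Mon} says that a power series whose
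exponents have density zero is singular at every point of its circle of
convergence. Hence the full series is singular at every point of $\T_R$.

However, $|\phi(z+i\tau)|$ increases strictly to $\infty$ with $\tau\geq0$,
and so equals $R$ at some $\tau_0>0$. The path $w(\tau)=\phi(z+i\tau)$,
$\tau\geq\tau_0$, lies in $\Delta_R$ except for its endpoint. Since
$\phi'\neq0$ in $\HH$, the local inverses of $\phi$ continue $\psi$ from
$\infty$ along the whole path, with $\psi(w(\tau))=z+i\tau\neq z$. The series
is therefore regular at $w(\tau_0)\in\T_R$. This contradiction proves
\eqref{eq:R}. By symmetry, \eqref{eq:R} holds for every nonreal $z$.

The second formula in \eqref{eq:gen} now shows that $\psi(w)-z$ is analytic
and zero-free in $|w|>|\phi(z)|$ for every nonreal $z$. Since
$\inf_\HH|\phi|=\rho$, the function $\psi$ is analytic in $\Delta_\rho$. Also
$e^{u(\psi(w))}\geq|w|$ on the dense set where $\psi(w)$ is not real. By the
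upper semicontinuity of $u$, this inequality holds throughout $\Delta_\rho$,
which proves (a).
\end{proof}

For rules of degree $n-o(n)$, only the high derivatives of $F_n$ are under
control. The next lemma shows that this is enough.

\begin{lem}\label{lem:powers}
Let $g\not\equiv0$ be analytic near $0$. Suppose that for every $M$ and all
sufficiently large $k$, the Taylor coefficients of $g^k$ of index at most
$Mk$ have modulus at most $1$. Then $g$ continues analytically to $\D$.
\end{lem}

\begin{proof}
For each integer $M\geq1$, choose $k=k(M)\geq M$ such that the hypothesis
holds for $k$ and $k+1$. All limits below are taken as $M\to\infty$. Let $S$
and $S_*$ be the Taylor polynomials of degree $Mk$ of $g^k$ and $g^{k+1}$.
Both are bounded in modulus by $(1-|t|)^{-1}$ in $\D$.

Choose $0<\delta<1/2$ and $B\geq1$ such that $g$ is analytic and $|g|\leq B$
for $|t|\leq2\delta$. Cauchy's estimates give
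\[
|S-g^k|,\ |S_*-g^{k+1}|\leq B^{k+1}2^{-Mk},\qquad|t|\leq\delta .
\]
So $k^{-1}\log|S|$ and $k^{-1}\log|S_*|$ tend to $\log|g|$ at every point of
$|t|\leq\delta$ where $g\neq0$. By the compactness theorem for subharmonic
functions \cite[Thm.~4.1.9]{Hor}, a subsequence of $k^{-1}\log|S|$ converges
in $L^1_{\rm loc}(\D)$ to a subharmonic function $v$, and $v=\log|g|$ near
$0$. Along this subsequence, the zero counting measures of $S$, divided by
$k$, converge vaguely to the Riesz measure $\lambda$ of $v$. We shall show
that $\lambda$ consists of isolated atoms of integer mass.

The polynomial
\[
W:=(k+1)S'S_*-kSS_*'
\]
vanishes at $0$ to order at least $Mk$, because the same expression formed
with $g^k$ and $g^{k+1}$ is identically zero. It is $O(k)$ on compact subsets
of $\D$. By Schwarz's lemma, on each compact subset of $\D$ we have
$W=O(k\,q^{Mk})$ for some $q<1$.

Fix $c\in\D$ and $0<R_1<R_2<1-|c|$. The functions $SS_*$ are locally
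uniformly bounded in $\D$, and their moduli are at least $e^{-O(k)}$ at a
fixed point. By Cartan's minimum modulus estimate \cite[Lect.~11]{Lev}, there
is a constant $A$, independent of $M$, such that $|SS_*|\geq e^{-Ak}$ in
$|t-c|\leq R_2$ outside disks whose diameters add up to less than $R_2-R_1$.
This bound thus holds on some circle $|t-c|=R$ with $R_1<R<R_2$. Let $N$ and
$N_*$ be the numbers of zeros of $S$ and $S_*$ inside that circle. Then
\[
(k+1)N-kN_*=\frac1{2\pi i}\oint_{|t-c|=R}\frac{W}{SS_*}\,dt
=O\bigl(k\,q^{Mk}e^{Ak}\bigr)\to0 .
\]
The left side is an integer, so it vanishes for large $M$. Hence $k$ divides
$N$. Passing to the limit in $N/k$, we find an integer $m$ with
\[
\lambda(\{|t-c|<R_1\})\leq m\leq\lambda(\{|t-c|\leq R_2\}).
\]
Letting $R_2\to0$ shows that $\lambda(\{c\})$ is an integer. If $R_2$ is so
small that the right side is less than $\lambda(\{c\})+1$, then
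$m=\lambda(\{c\})$, and $\lambda$ has no mass in $0<|t-c|<R_1$.

Thus $\lambda$ is the zero counting measure of an analytic function in $\D$.
Since $\D$ is simply connected, $v=\log|g_1|$ for some $g_1$ analytic in
$\D$. Near $0$ we have $|g_1|=|g|$, so a constant multiple of $g_1$ continues
$g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
Assume (a). Choose $x_*\in Z$, as Lemma \ref{lem:cont}(b) allows, and put
$P_n=F_n-F_n(x_*)$. By \eqref{eq:degree}, its zeros form a rule of degree
$n-1$. By A.1, $1/(\psi-x_*)$ is analytic in $\Delta_\rho$, and
\[
\sum_{n=1}^\infty\frac{P_n(z)}{w^{n+1}}
=\frac{\partial}{\partial w}\log\left(1-\frac{z-x_*}{\psi(w)-x_*}\right)
\]
is analytic on $\{z\notin[-1,1],\ |w|>|\phi(z)|\}$. The proof of
\eqref{eq:schwarz} now applies to $P_n$ and gives (b). Clearly (b) implies
(c).

Assume (c). Let $P_n$ be the monic node polynomials and $d_n\leq n$ the
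degrees of the rules. Take any $r>\rho$ and any $z_0$ with $e^{u(z_0)}<r$. By
upper semicontinuity, $e^u<r$ on a closed disk $|z-z_0|\leq\delta$. By Lemma
\ref{lem:limit}, $|P_n|\leq r^n$ on this disk for all large $n$. Put
\[
g(t):=\frac{\delta}{\psi(r/t)-z_0},
\]
which is analytic near $0$. Differentiating the second formula in
\eqref{eq:gen} $k$ times in $z$, we obtain
\[
g(t)^k=\sum_{n=k}^\infty\frac kn\cdot
\frac{\delta^kF_n^{(k)}(z_0)}{k!\,r^n}\;t^n,\qquad k\geq1 .
\]
Fix $M$. If $k$ is large and $k\leq n\leq Mk$, then $n-d_n\leq n/M\leq k$, so
$F_n^{(k)}=P_n^{(k)}$ by \eqref{eq:degree}. Cauchy's estimate for $P_n$ shows
that the coefficient of $t^n$ has modulus at most $1$. By Lemma
\ref{lem:powers}, $g$ is analytic in $\D$.

Hence $\psi$ is meromorphic in $\Delta_r$ and omits there every $z_0$ with
$e^{u(z_0)}<r$. Since $r>\rho$ is arbitrary, this is A.1.
\end{proof}

\section{Proofs of the results on real nodes}\label{sec:pf2}

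\begin{proof}[Proof of Theorem \ref{thm:structure}]
Compactness of the support follows from a moment argument in the spirit of
\cite{Wilf}. Let $N_j$ be the norm of the function $x$ in $L^{2^j}(\mu)$. For
large $j$ there is $n\in\TT(\mu)$ with $2^{j+1}\leq n\leq2^{j+2}$. If
$x_1,\ldots,x_n$ are the corresponding nodes, then
\[
N_{j+1}\leq\max_l|x_l|\leq n^{2^{-j}}N_j\leq2^{(j+2)2^{-j}}N_j .
\]
So the $N_j$ are bounded and the support is compact. After normalization,
Theorem \ref{thm:main} gives A.1 and A.2. Lemmas \ref{lem:cont} and
\ref{lem:ac} give the remaining assertions.
\end{proof}

The other proofs use a sign alternation argument, as in Ullman's work.
Suppose that $\mu$ has support $[-1,1]$ and no atoms, and that a real
polynomial $P$ of degree $n$ satisfies
\begin{equation}\label{eq:alt}
\bigl|P(x)-2e^{nu(x)}\cos n\theta(x)\bigr|<2e^{nu(x)},\qquad-1\leq x\leq1 .
\end{equation}
Then $P$ alternates in sign at the $n+1$ points where $n\theta$ is a multiple
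of $\pi$. Hence it has $n$ simple zeros in $(-1,1)$.

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Since $\rho>0$, the measure $\mu$ has no atoms. By Lemma \ref{lem:cont}, its
support is $[-1,1]$ and $\phi_\pm$ are continuous. As $\psi$ is analytic for
$|w|\geq\rho$, the identity $\psi(\phi_\pm(x))=x$ holds on all of $[-1,1]$.
These two zeros of $\psi-x$ are distinct for $|x|<1$, and they merge into a
multiple zero at $x=\pm1$. The function
\[
\frac{\psi(w)-x}{(w-\phi_+(x))(w-\phi_-(x))}
\]
is thus continuous on $\Delta_r\times[-1,1]$, and by hypothesis it has no
zeros with $|w|\geq e^{u(x)}$. By compactness, there is $q\in(r/\rho,1)$ such
that it has no zeros with $|w|\geq qe^{u(x)}$. By \eqref{eq:gen} and the
residue theorem,
\begin{align*}
F_n(x)&=\phi_+(x)^n+\phi_-(x)^n
+\frac1{2\pi i}\oint_{|w|=qe^{u(x)}}\frac{w^n\psi'(w)}{\psi(w)-x}\,dw\\
&=2e^{nu(x)}\bigl(\cos n\theta(x)+O(q^n)\bigr),
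\end{align*}
uniformly on $[-1,1]$. So \eqref{eq:alt} holds for all large $n$.
\end{proof}

From now on, $\mu$ has the form \eqref{eq:h} with $h(\cos t)$ of class
$C^\infty$. As in \cite{Kui1}, we pass to the exterior of the unit circle.
Integrating the expansion
\[
\log(J(\zeta)-\cos t)=\log\frac\zeta2-2\sum_{k\geq1}\frac{\cos kt}{k\zeta^{k}}
\]
gives, for $|\zeta|>1$,
\begin{equation}\label{eq:Phi}
\Phi(\zeta):=\phi(J(\zeta))=\frac\zeta2\,e^{-U(1/\zeta)},\qquad
p(\zeta):=\frac{\zeta\Phi'(\zeta)}{\Phi(\zeta)}
=1+\sum_{k=1}^\infty h_k\zeta^{-k}.
\end{equation}
Thus $h(\cos t)=\re p(e^{it})$, $\rho=\min_{\T_1}|\Phi|$, and
$\Phi(e^{it})=\phi_+(\cos t)$ for $0\leq t\leq\pi$. Conversely, let
$\Phi(\zeta)=\zeta/2+O(1)$ be analytic in $\Delta_1$, $C^\infty$ and
zero-free in its closure, and real on the real axis, with
$\re(\zeta\Phi'/\Phi)>0$ on $\T_1$. Then \eqref{eq:Phi} shows that $\Phi$
comes from a measure \eqref{eq:h} with $h>0$.

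Let $\Psi$ be the inverse of $\Phi$ at $\infty$, so that $\psi=J\circ\Psi$,
and let $f_n$ be the polynomial part of $\Phi^n$. Take logarithmic
derivatives in $\psi-J(\zeta)=(\Psi-\zeta)(\Psi-1/\zeta)/(2\Psi)$ and use the
generating functions of $F_n$ and $f_n$. This gives
\begin{equation}\label{eq:transfer}
F_n(\cos t)=2\re f_n(e^{it})-f_n(0),\qquad f_n(0)=2^{-n}c_n .
\end{equation}
For $\zeta\in\T_1$ and large $R$ we also have
\begin{equation}\label{eq:int}
f_n(\zeta)-\Phi(\zeta)^n=\frac1{2\pi i}\oint_{\T_R}w^nK(w,\zeta)\,dw,\qquad
f_n(0)=\frac1{2\pi i}\oint_{\T_R}w^n\frac{\Psi'(w)}{\Psi(w)}\,dw,
\end{equation}
where
\[
K(w,\zeta):=\frac{\Psi'(w)}{\Psi(w)-\zeta}-\frac1{w-\Phi(\zeta)} .
\]

\begin{lem}\label{lem:rational}
Let $h$ be rational, and suppose that $\psi$ continues meromorphically to
$\Delta_\rho$. Then $\Psi$ continues to an analytic univalent function in
$\Delta_\rho$, and
\begin{equation}\label{eq:fn}
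f_n(\zeta)=\Phi(\zeta)^n+o(\rho^n)\quad\text{uniformly on }\T_1 .
\end{equation}
If $\Psi$ has no zero in $\Delta_\rho$, then also
$|f_n(0)|\leq(1+o(1))\rho^n$.
\end{lem}

The proof shows that $\Psi(\Delta_\rho)$ has piecewise analytic boundary and
that the exterior angles at any one boundary point add up to at most $\pi$.
The two estimates are then of the kind proved for such domains by Pritsker
\cite{Pri} and Mi\~na-D\'{\i}az \cite{MD}, where a corner of exterior angle
$\lambda\pi$ contributes a term $\lambda w^n$. We derive them directly.

\begin{proof}
\emph{Step 1: continuation.} Since $\mu$ is finite, $h$ has no poles on
$[-1,1]$, and $p$ is analytic for $|\zeta|\geq1$. The identity
$p(\zeta)+p(1/\zeta)=2h(J(\zeta))$ shows that $p$ is rational. Hence
\[
p(\zeta)=h(J(\zeta))+\tfrac12(\zeta-\zeta^{-1})\,\tilde h(J(\zeta))
\]
with $\tilde h$ rational. Near $\infty$ we have
\begin{equation}\label{eq:ode}
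w\Psi'(w)=X(\Psi(w)),\qquad X(\zeta):=\zeta/p(\zeta).
\end{equation}
With $Y=\frac12(\Psi-\Psi^{-1})$, this gives $w\psi'\,p(\Psi)=Y$, that is,
\[
Y\,\bigl(1-w\psi'\,\tilde h(\psi)\bigr)=w\psi'\,h(\psi).
\]
The right side is not identically zero. So $Y$ and $\Psi=\psi+Y$ are
meromorphic in $\Delta_\rho$, and \eqref{eq:ode} holds there.

\emph{Step 2: univalence.} Suppose that $\Psi(w_1)=\Psi(w_2)$ for distinct
points of $\Delta_\rho\cup\{\infty\}$. Since $\Psi$ is an open map, we may
assume that both points are finite and that their common image is finite and
not a pole of $X$. The functions $\Psi(w_1e^s)$ and $\Psi(w_2e^s)$ solve
$d\zeta/ds=X(\zeta)$ with the same initial value. They agree near $s=0$,
hence for all $s\geq0$. Letting $s\to\infty$ gives $w_1=w_2$, a
contradiction. So $\Psi$ is univalent, and its only pole is $\infty$.

Let $\Gamma=\C\setminus\Psi(\Delta_\rho)$. Since $\Psi(\Phi(\zeta))=\zeta$ in
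$\Delta_1$, the continuum $\Gamma$ lies in $\overline\D$. Up to a constant,
$\log|\Phi|$ is the Green function of its complement. If $\nu$ is the
equilibrium measure of $\Gamma$, then
\[
\re p(\zeta)=\int\re\frac\zeta{\zeta-t}\,d\nu(t)\geq\frac12,\qquad|\zeta|>1 .
\]
In particular, $X$ has no poles on $\T_1$.

\emph{Step 3: boundary behavior.} Let $w_0\in\T_\rho$, and consider the
bounded function $\Psi(w_0e^s)$ as $s\to0$ with $\re s>0$. Suppose that one
of its cluster values is not a pole of $X$. Solutions of
$d\zeta/ds=X(\zeta)$ with initial values near that point exist in disks of a
fixed radius, so $\Psi$ continues analytically across $w_0$. As $\Psi$ is not
constant, $X(\Psi(w_0))\neq0$. If there is no such cluster value, the cluster
set, being connected, is a single pole of $X$.

In either case $\Psi$ has a limit $\zeta_0$ at $w_0$, and $1/X$ is analytic
at $\zeta_0$. The primitive of $1/X$ that vanishes at $\zeta_0$ can be
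written as $\chi^k$, where $\chi$ is univalent near $\zeta_0$. Here
$k=k(\zeta_0)\geq1$, and $k\geq2$ only at poles of $X$. By \eqref{eq:ode},
\begin{equation}\label{eq:corner}
\Psi(w_0e^s)=\chi^{-1}(s^{1/k})
\end{equation}
for one of the $k$ branches of the root in $\re s>0$. By univalence, distinct
points $w_0$ with the same limit $\zeta_0$ use distinct branches. Hence
\emph{at most $k(\zeta_0)$ points of $\T_\rho$ are mapped to $\zeta_0$}. It
follows that $\Psi$ is continuous for $|w|\geq\rho$, and that it is analytic
with nonzero derivative there except at finitely many points of $\T_\rho$. At
those points $|\Psi|<1$, and $\Psi'$ has integrable singularities.

\emph{Step 4: the estimates.} For $\zeta\in\T_1$, Steps 2 and 3 show that
$\Phi(\zeta)$ is the only solution of $\Psi(w)=\zeta$ in $|w|\geq\rho$, and
that it is simple. So $K$ is jointly continuous away from the singular points
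of $\Psi$, and $|K|\leq C(1+|\Psi'|)$ near them. We may therefore move the
first contour in \eqref{eq:int} to $\T_\rho$. The functions $K(\cdot,\zeta)$,
$\zeta\in\T_1$, form a compact subset of $L^1(\T_\rho)$, on which the
Riemann--Lebesgue lemma holds uniformly. This proves \eqref{eq:fn}.

Suppose finally that $\Psi\neq0$ in $\Delta_\rho$. If $\Psi$ has no zero on
$\T_\rho$ either, the same argument gives $f_n(0)=o(\rho^n)$. Otherwise, let
$w_1,\ldots,w_m$ be its zeros on $\T_\rho$, so that $m\leq k:=k(0)$. By
\eqref{eq:corner}, the function
$\Psi'/\Psi-k^{-1}\sum_j(w-w_j)^{-1}$ has only integrable singularities on
$\T_\rho$. Hence
\[
f_n(0)=\frac1k\sum_{j=1}^mw_j^n+o(\rho^n),
\]
and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
We have $2\rho=\min_{\T_1}|e^{-U}|$, and
$\log(\Psi(w)/2w)=-\sum_{n\geq1}f_n(0)w^{-n}/n$ near $\infty$. By
\eqref{eq:transfer}, statement (c) therefore says that $\Psi$ continues to an
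analytic zero-free function in $\Delta_\rho$.

If (a) holds, then $\psi$ is analytic in $\Delta_\rho$ by Theorem
\ref{thm:main}. By Lemma \ref{lem:rational}, so is $\Psi$, and $\Psi$ has no
zeros because $\psi=J\circ\Psi$. This gives (c).

If (c) holds, then $\psi=J\circ\Psi$ is analytic in $\Delta_\rho$. Lemma
\ref{lem:rational} and \eqref{eq:transfer} give
\[
\bigl|F_n(x)-2e^{nu(x)}\cos n\theta(x)\bigr|\leq(1+o(1))\rho^n
\]
uniformly on $[-1,1]$. Since $e^u\geq\rho$, \eqref{eq:alt} holds for large
$n$, and (b) follows. Clearly (b) implies (a).

The real nodes of a rule of degree at least $2l$ have modulus at most
$n^{1/(2l)}$. So rules with $n$ real nodes and degree $n-o(n)$ have uniformly
bounded nodes. If they exist for all large $n$, then $\psi$ is meromorphic in
$\Delta_\rho$ by Theorem \ref{thm:near}. Conversely, if $\psi$ is meromorphic
in $\Delta_\rho$, then \eqref{eq:transfer} and \eqref{eq:fn} show that
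$P=F_n+f_n(0)$ satisfies \eqref{eq:alt} for large $n$. By \eqref{eq:degree},
its zeros form a rule of degree $n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:xu}]
In (a), $U(\xi)=b\xi$ and $c_n=(-nb)^n/n!$. So $|c_n|^{1/n}\to e|b|$, while
$\min_{\T_1}|e^{-U}|=e^{-|b|}$.

In (b), $h_k=ca^k$, $e^{-U(\xi)}=(1-a\xi)^c$ and $c_n=(-a)^n\binom{cn}{n}$.
By Stirling's formula, together with the reflection formula for the gamma
function when $0<c<1$,
\[
\limsup_{n\to\infty}\left|\binom{cn}{n}\right|^{1/n}=|c|^c|1-c|^{1-c}.
\]
In both cases the result follows from Theorem \ref{thm:rational}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(a) Let $E\subset\T_1\setminus\{\pm1\}$ be a Cantor set of positive length,
symmetric about $\R$. Let $\eta\geq0$ be a symmetric $C^\infty$ function on
$\T_1$ with zero set $E$. Let $V$ be analytic in $\Delta_1\cup\{\infty\}$,
real at $\infty$, with $\re V=\eta$ on $\T_1$; it is $C^\infty$ up to $\T_1$.
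For small $\epsilon>0$ put
\[
r=\tfrac12e^{-\epsilon V(\infty)},\qquad
\Psi(w)=\frac wr\,e^{-\epsilon V(w/r)},\qquad|w|\geq r .
\]
Then $\Psi(w)=2w+O(1)$ at $\infty$, and $\Psi'=2+O(\epsilon)$,
$\Psi''=O(\epsilon)$ uniformly. Any two points $w,w'$ of
$\overline\Delta_r$ are joined in that set by a path of length at most
$\pi|w-w'|/2$. Hence the divided difference $(\Psi(w)-\Psi(w'))/(w-w')$ is
$2+O(\epsilon)$, and its derivative in $w$ is $O(\epsilon)$. In particular,
$\Psi$ is univalent.

On $\T_r$ we have $|\Psi|\leq1$, with equality exactly on $rE$. So
$\Phi=\Psi^{-1}$ is defined and smooth for $|\zeta|\geq1$, and
$\zeta\Phi'/\Phi=1+O(\epsilon)$. It comes from a measure \eqref{eq:h}, for
which $\rho=r$ and $Z=J(\Psi(rE))$. This is a Cantor set of positive length
in $(-1,1)$.

On $\T_\rho$ we have $K=O(\epsilon)$ and $\Psi'/\Psi=1/w+O(\epsilon)$. Move
both contours in \eqref{eq:int} to $\T_\rho$. Then $|f_n-\Phi^n|$ on $\T_1$
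and $|f_n(0)|$ are at most $C\epsilon\rho^n$, with $C$ independent of
$n\geq1$ and of $\epsilon$. For small $\epsilon$, every $F_n$ thus satisfies
\eqref{eq:alt}, and $\mu$ has property T.

If $h$ were analytic at some $x_0\in Z$, then $u$ would be real-analytic on
an interval about $x_0$. Since $x_0$ is an accumulation point of $Z$, that
interval would lie in $Z$, which is impossible.

(b) Let $A(\xi)=(\xi-a)^3/\xi^2$ with $a>0$ small. Then $A$ is univalent in
$\Delta_{3/4}$, and $\gamma=\{\xi\in\Delta_{3/4}:|A(\xi)|=1\}$ is a strictly
convex analytic curve whose exterior is mapped onto $\Delta_1$. For
$a/2\leq|\xi|\leq3/4$ we have $|A(\xi)|\leq(|\xi|+a)^3/|\xi|^2<1$, since this
bound is convex in $|\xi|$ and less than $1$ at both ends. So $|A|<1$ at
every point inside $\gamma$ with $|\xi|\geq a/2$.

Choose a closed Jordan region $\Gamma$ with $C^\infty$ boundary, symmetric
about $\R$ and contained in the closed region bounded by $\gamma$, with the
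following properties. Its interior contains the disk $|\xi|\leq a/2$. Its
boundary contains the point $a$ and a symmetric arc $\gamma_0\subset\gamma$.
Let $\chi(w)=2w+O(1)$ map some $\Delta_r$ conformally onto
$\C\setminus\Gamma$. By the Kellogg--Warschawski theorem \cite[Ch.~3]{Pom},
$\chi$ is $C^\infty$, with nonzero derivative, up to $\T_r$. Put
$\Psi=A\circ\chi$, and $\Phi=\chi^{-1}\circ A^{-1}$ for $|\zeta|\geq1$.

Up to a constant, $\log|\chi^{-1}(\xi)|$ equals $\int\log|\xi-t|\,d\nu(t)$,
where $\nu$ is the equilibrium measure of $\Gamma$. Its outward normal
derivative on $\gamma$ is positive: by convexity at points outside $\Gamma$,
and because $\chi'\neq0$ at points where $\partial\Gamma$ touches $\gamma$.
Hence $\re(\zeta\Phi'/\Phi)>0$ on $\T_1$, and $\Phi$ comes from a measure
\eqref{eq:h} with $\rho=r$.

Since $\chi$ omits $0$ and $a$, the function $\psi=J\circ\Psi$ is analytic in
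$\Delta_\rho$. Let $B$ be the open set of $w\in\Delta_\rho$ for which
$\chi(w)$ lies inside $\gamma$. The function $u(\psi(w))-\log|w|$ vanishes on
$\Delta_\rho\setminus B$. It is harmonic in $B$, because $0<|\Psi|<1$ there.
Its lower limits on $\T_\rho$ are nonnegative, because $u\geq\log\rho$. By
the minimum principle it is nonnegative in $B$. So A.1 and A.2 hold.

For $\zeta\in\T_1$, the only solution of $\Psi(w)=\zeta$ in $|w|\geq\rho$ is
$\Phi(\zeta)$, and $\Psi'\neq0$ there. Thus $K$ is continuous, and
\eqref{eq:fn} follows as in Step 4 above. If $w_0\in\T_\rho$ is the point
with $\chi(w_0)=a$, then $\Psi'/\Psi-3/(w-w_0)$ is continuous for
$|w|\geq\rho$, so $f_n(0)=3w_0^n+o(\rho^n)$. On the interval
$I=J(A(\gamma_0))$ we have $e^u=\rho$, and \eqref{eq:transfer} gives
\[
|F_n(x)|\geq(3-2-o(1))\rho^n,\qquad x\in I .
\]
So $F_n$ has no zeros in $I$ for large $n$. But the interior of $I$ has
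positive $\mu$-measure, and by Theorem \ref{thm:main} the normalized zero
counting measures converge to $\mu$. Hence $F_n$ has nonreal zeros for all
large $n$.
\end{proof}

\end{document}
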